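\documentclass[amssymb,amsmath,aps,prb,twocolumn]{revtex4}
\usepackage{times}
\usepackage{bm}
\begin{document}
\title{Limits on Spin Injection and Detection Between Ferromagnet/Semiconductor Schottky Contacts with Arbitrary Doping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest spin signal that doping design can obtain
from an n-type semiconductor between two ferromagnetic Schottky
contacts.  The spin-dependent drift-diffusion equations and
Poisson's equation are treated self-consistently, for arbitrary
doping and bias, to leading order in the contact polarizations
$\gamma_1$ and $\gamma_2$.  For contact separation $L$ and spin
diffusion length $\Lambda$, the relative change in current between
parallel and antiparallel magnetizations never exceeds
$K\gamma_1\gamma_2\Lambda/L$, where $0.662<K<0.668$.  The constant
$K$ is the best possible at large $L/\Lambda$.  The usual operating
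regimes fall far short of this limit: the ratio decreases
exponentially with $L$ at low bias, and at least as fast as
$L^{-2}$ in any charge-neutral channel.  The limit is approached by
an almost fully depleted planar-doped barrier with a thin,
low-mobility screening layer at each contact.  With uniform
mobility, doping alone gives the same $1/L$ law with a smaller
constant.  Thus depletion, which has been regarded as harmful to
both injection and detection, is required in an optimal long
structure.  We also show that for $L\geq\Lambda$ the voltage signal
has the sharp upper limit $2\gamma_1\gamma_2kT/e$.
\end{abstract}

\maketitle

\section{introduction}
A semiconductor spin device with electrical input and output must
inject a polarized current at one contact, carry the polarization
through the semiconductor, and convert it to a charge signal at a
second contact.  When the contacts are ferromagnetic metals, each
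comes with a Schottky barrier and a region of band bending.  The
doping profile is the designer's main means of controlling these
regions.  It is therefore useful to know the largest signal that
any doping profile can give, and which profile gives it.

Most theories of such structures take the electron density to be
uniform.  They have established that: ({\it i}) a spin-selective
tunnel barrier overcomes the conductivity mismatch between metal
and semiconductor;\cite{schmidt,rashba,smithsilver} ({\it ii}) the
low-bias magnetoresistance decreases exponentially once the contact
separation $L$ exceeds the spin diffusion length
$\Lambda$;\cite{fert} and ({\it iii}) a drift field extends the
distance over which polarization survives.\cite{yu}  Albrecht and
Smith\cite{brief,as} went beyond uniform conductivity by solving
the spin equations in the depletion region of a single contact.
From numerical examples they concluded that depletion degrades both
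injection and detection, and they recommended doping profiles that
lower the effective barrier below about 0.2 eV.

Later work has refined the description of the contacts.  Osipov and
Bratkovsky obtained a nonlinear boundary condition for a
delta-doped contact\cite{osipov} and applied it to a uniform
channel between two ferromagnets.\cite{bratkovsky}  Jansen and Min
found that the barrier of the depletion region suppresses detection
and magnetoresistance in nondegenerate material.\cite{min}  The
field in a uniform channel can raise the sensitivity of a biased
detector,\cite{chantis} whereas rectification at a uniformly doped
contact does not.\cite{jansen14}  Space charge and nonuniform
doping have been included in calculations for particular
structures.\cite{chui,csontos,song}  Each of these studies starts
from a chosen profile.  We know of no limit on the two-terminal
signal that covers all profiles and biases, and of no structure
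that has been shown to be optimal.

Experimentally, spin signals are measured at high bias in both
silicon and III-V channels.\cite{tahara,oltscher,jansen18}  Two
quantities describe the response to reversing one magnetization.
One is the change in voltage at fixed current.  The other is the
relative change in current at fixed voltage, or magnetocurrent
ratio, which governs the readout of a voltage-driven device.  The
small size of this ratio has prompted proposals that add a third
terminal to amplify it.\cite{dery}

In this paper, we treat the injector, the channel and the detector
as one self-consistent structure and optimize over all profiles.
We obtain formulas for both signals that include the change in the
electrostatic potential caused by reversing a magnetization.  This
change, which is missed when the potential is held fixed, controls
the magnetocurrent of a long channel.  Our main result is that the
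largest possible magnetocurrent ratio falls only as $\Lambda/L$.
We find the coefficient to within one percent and construct
structures that approach it.  They are almost fully depleted, and
they exceed every charge-neutral channel by a factor that grows in
proportion to $L/\Lambda$.

Section II defines the model, Sec.\ III derives the limits and
describes the structures that reach them, and Sec.\ IV is a
summary.  The appendices complete the derivations.

\section{description of model}
The semiconductor occupies $0<x<L$, and the contacts are numbered
so that electrons flow from contact 1 at $x=0$ to contact 2 at
$x=L$.  The electrons are nondegenerate, holes are neglected, and
the permittivity $\varepsilon$ is uniform.  A structure is
specified by its net ionized donor density $N(x)$, which may have
either sign, its diffusion constant $D(x)$, and its spin relaxation
time $\tau(x)$.  These are arbitrary piecewise continuous
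functions, with $D$ and $\tau$ bounded away from zero, subject only
to
\begin{equation}\label{class}
\kappa(x)\equiv\frac{\Lambda^2}{D(x)\tau(x)}\geq1 .
\end{equation}
That is, the local spin diffusion length nowhere exceeds
$\Lambda$.  We allow $D$ to vary because impurities change the
mobility.  For D'yakonov--Perel' relaxation\cite{dp} they do so at
fixed $D\tau$.

The electron flux $J_\eta$ and density $n_\eta$ of spin
$\eta=\uparrow,\downarrow$ satisfy
\begin{gather}
J_\eta=D\left(\frac{e n_\eta}{kT}\frac{d\phi}{dx}
-\frac{dn_\eta}{dx}\right),\label{dd}\\
\frac{dJ_\uparrow}{dx}=-\frac{dJ_\downarrow}{dx}
=-\frac{n_\uparrow-n_\downarrow}{2\tau},\qquad
\varepsilon\frac{d^2\phi}{dx^2}=e(n-N).\label{cont}
\end{gather}
Here $\phi$ is the electrostatic potential and
$n=n_\uparrow+n_\downarrow$.  The total flux
$J=J_\uparrow+J_\downarrow>0$ is independent of $x$.

As in Ref.\ \onlinecite{as}, each contact has a tunneling region of
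negligible width and a fixed effective Schottky barrier.  The
barrier sets the equilibrium density $n_i$ at interface $i$, and an
applied voltage $V$ gives
$\phi(L)-\phi(0)=V+(kT/e)\ln(n_2/n_1)$.  The flux of nondegenerate
electrons through a fixed barrier is linear in their density, so
that
\begin{align}
J_\eta(0)&=v_1(1\pm\gamma_1)\left[n_1/2-n_\eta(0)\right],
\nonumber\\
J_\eta(L)&=v_2(1\pm\gamma_2)\left[n_\eta(L)-n_2/2\right],
\label{contact}
\end{align}
with the upper sign for spin up.  This is the spin-dependent form
of the thermionic boundary condition\cite{crowell} used in Refs.\
\onlinecite{osipov,jansen14}.  For $\gamma_i=0$ it is the interface
recombination condition of Ref.\ \onlinecite{as}.  At small bias it
describes spin-dependent interface resistances
$2kT/[e^2v_in_i(1\pm\gamma_i)]$, but unlike a constant resistance
it remains consistent with Boltzmann statistics at large bias.
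Spin accumulation in the metals is neglected.

In the parallel (P) state both $\gamma_i$ are positive, and in the
antiparallel (AP) state the sign of $\gamma_2$ is reversed.  The
signals are
\begin{equation}
\Delta V=\left(V_{AP}-V_P\right)_{J},\qquad
{\cal M}=\left(\frac{J_P-J_{AP}}{J}\right)_{V},
\end{equation}
where the subscript shows the quantity held fixed.  Throughout,
$\Delta V$ and ${\cal M}$ denote the leading terms, proportional to
$\gamma_1\gamma_2$, for a given structure.  The next terms are of
fourth order in the polarizations.  No expansion is made in the
bias or the band bending.

We measure lengths in units of $\Lambda$ and densities in units of
$\varepsilon kT/(e\Lambda)^2$, and write $\ell=L/\Lambda$ and
$\psi=e\phi/kT$.  For GaAs at 300 K with $\Lambda=1$ $\mu$m the
density unit is about $2\times10^{13}$ cm$^{-3}$, so large values
of $n$ are compatible with Boltzmann statistics.  The density and
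current polarizations are $P=(n_\uparrow-n_\downarrow)/n$ and
$\Pi=(J_\uparrow-J_\downarrow)/J$.  We also define the
dimensionless combinations
\begin{equation}
a(x)=\frac{J\Lambda}{Dn},\quad
\rho_1=\frac{J}{v_1n(0)},\quad \rho_2=\frac{J}{v_2n(L)} .
\end{equation}
With a prime denoting $d/dx$, Eqs.\ (\ref{dd}) and (\ref{cont})
become
\begin{gather}
\psi'=n'/n+a,\qquad \psi''=n-N,\label{charge}\\
P'=a(P-\Pi),\qquad \Pi'=-\kappa P/a .\label{spin}
\end{gather}

In the results below, $n$, $a$ and $\rho_i$ refer to the
unpolarized state $\gamma_1=\gamma_2=0$.  In this state $a$ is the
downward slope of the quasi-Fermi level, $n_1=(1+\rho_1)n(0)$, and
$n_2=(1-\rho_2)n(\ell)$.  Hence $0<\rho_2<1$ and
\begin{equation}\label{volt}
\frac{eV}{kT}=U+\ln\frac{1+\rho_1}{1-\rho_2},\qquad
U=\int_0^\ell a\,dx .
\end{equation}
Large $\rho_1$ means that the injector is near reverse saturation,
and $\rho_2\rightarrow1$ means that the detector is forward biased
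by several $kT/e$.

Conversely, any smooth positive functions $n(x)$ and $a(x)$
describe the steady state of some structure.  The definition of $a$
gives $D(x)$, and Eq.\ (\ref{charge}) gives the doping $N(x)$.  We
use this fact to construct designs.  For later use we set
\begin{gather}
W(y,x)=\exp\Big(-\int_y^x a\,dx'\Big),\quad
t=\int_0^\ell\frac{dx}{a},\nonumber\\
X(y)=\int_y^\ell W(y,x)\,dx,\nonumber\\
\theta(y)=1-(1-\rho_2)W(y,\ell).\label{defs}
\end{gather}
Note that $\rho_2\leq\theta\leq1$, and that $t\geq\ell^2/U$ by the
Schwarz inequality.

\section{calculated results for model structures}
We first give the signals of an arbitrary structure, then bound
them, and finally show how the bounds are reached.

\subsection{Signals of an arbitrary structure.}
Two linear problems determine the signals.  The first defines the
spin transmission ${\cal T}=P(\ell)$, where $P$ solves Eq.\
(\ref{spin}) with
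\begin{equation}\label{spinbc}
\Pi(0)+P(0)/\rho_1=1,\qquad \Pi(\ell)=P(\ell)/\rho_2 .
\end{equation}
The second defines a screening function $\zeta=1+q'$ through
\begin{equation}\label{q}
q''+aq'-nq=-a,\qquad q(0)=q(\ell)=0 .
\end{equation}
This function is close to unity where the electrons keep the
material neutral, and it is small in a depleted layer with a strong
field.  We write $\zeta_1=\zeta(0)$ and $\zeta_2=\zeta(\ell)$.
Appendix A shows that
\begin{gather}
\Delta V=2\gamma_1\gamma_2\frac{kT}{e}\,{\cal T}
\left(\zeta_2+\zeta_1e^{-U}\right),\label{dV}\\
{\cal M}=\frac{e\Delta V}{mkT},\qquad
m=\int_0^\ell a\zeta\,dx+\rho_1\zeta_1+\rho_2\zeta_2 .\label{M}
\end{gather}
Here $m=(e/kT)\,dV/d\ln J$ is the differential ideality factor of
the whole structure.  The first term in Eq.\ (\ref{dV}) is the
response of contact 2 to spins from contact 1.  The second is the
response of contact 1 to spins that diffuse upstream from
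contact 2.

By the maximum principle, Eq.\ (\ref{q}) has a unique solution and
$q\geq0$.  Therefore $q'(0)\geq0\geq q'(\ell)$.  The same equation
reads $\zeta'+a\zeta=nq$, which integrates to
\begin{equation}\label{zeta}
\zeta(x)=\zeta_1W(0,x)+\int_0^x n(y)q(y)W(y,x)\,dy .
\end{equation}
It follows that $\zeta>0$ and
\begin{equation}\label{order}
\zeta_1e^{-U}\leq\zeta_2\leq1\leq\zeta_1 .
\end{equation}
The boundary conditions on $q$ give the sum rule
$\int_0^\ell\zeta\,dx=\ell$.  We insert Eq.\ (\ref{zeta}) into this
sum rule and into $m$, and use
$\int_y^\ell aW(y,x)\,dx+\rho_2W(y,\ell)=\theta(y)$, to find
\begin{align}
\ell&=\zeta_1X(0)+\int_0^\ell nq\,X\,dy,\label{ell}\\
m&=\zeta_1\left[\rho_1+\theta(0)\right]
+\int_0^\ell nq\,\theta\,dy.\label{m}
\end{align}
Thus $\ell$ and $m$ are sums over the same nonnegative weights.

The spin transmission obeys three inequalities, derived in
Appendix B:
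\begin{gather}
{\cal T}^{-1}\geq\rho_1^{-1}+\rho_2^{-1}+t,\label{T1}\\
{\cal T}e^{-U}\leq\tfrac14(\rho_1+\rho_2)e^{-\ell},\label{T2}\\
{\cal T}\geq\frac{\rho_1\rho_2}{1+\rho_1}
\exp\Big(-\int_0^\ell\frac{\kappa}{a}\,dx\Big).\label{T3}
\end{gather}

\subsection{Limit on the detection voltage.}
Equations (\ref{order}) and (\ref{T1}) give
$\Delta V\leq4\gamma_1\gamma_2kT/e$ for every structure.  For long
channels this can be halved.  H\"older's inequality, applied to the
product of the cube roots of $aW(x,\ell)$, $1/W(x,\ell)$ and $1/a$,
gives $\ell^3\leq X(0)e^{U}t$.  Equation (\ref{ell}) gives
$\zeta_1\leq\ell/X(0)$, so that $\zeta_1e^{-U}\leq t/\ell^2$.
Since ${\cal T}\leq1/(1+t)$,
\begin{equation}\label{Vlimit}
\Delta V\leq2\gamma_1\gamma_2\frac{kT}{e}\,
\frac{1+t/\ell^2}{1+t}\leq2\gamma_1\gamma_2\frac{kT}{e}
\quad(\ell\geq1).
\end{equation}

This limit is sharp at every $\ell\geq1$.  In a uniform channel
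with $\kappa=1$, $\zeta\rightarrow1$ as $n\rightarrow\infty$ at
fixed $a$ (Appendix D).  Equation (\ref{T3}) then gives
${\cal T}\rightarrow1$ when $a\rightarrow\infty$,
$\rho_1\rightarrow\infty$ and $\rho_2\rightarrow1$.  No doping
profile can therefore amplify the voltage signal beyond what a
uniform channel supplies.  This extends to arbitrary profiles, with
self-consistent electrostatics, the absence of enhancement found
for a uniformly doped contact in Ref.\ \onlinecite{jansen14}.

Because $eV/kT\geq U$ and ${\cal T}\leq U/\ell^2$, we also have
$\Delta V/V\leq4\gamma_1\gamma_2/\ell^2$ for every structure.  The
gain from doping design described below is thus a gain in the
current signal at fixed voltage.  It comes from reducing $m$.

\subsection{Magnetocurrent in the usual regimes.}
Equation (\ref{m}) gives $m\geq\zeta_1(\rho_1+\rho_2)$.  With Eq.\
(\ref{T2}), the upstream term therefore contributes at most
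$\gamma_1\gamma_2e^{-\ell}/2$ to ${\cal M}$ in any structure.

The two terms of Eq.\ (\ref{dV}) become equal at low bias, where
$a\rightarrow0$ and $\zeta\rightarrow1$.  They also become equal at
any bias if the mobile charge is too small to affect the potential,
because $n\rightarrow0$ in Eq.\ (\ref{zeta}) gives
$\zeta_2=\zeta_1e^{-U}$.  In both cases
\begin{equation}\label{low}
{\cal M}\leq\gamma_1\gamma_2\,e^{-\ell}.
\end{equation}
The exponential decay known for uniform channels\cite{fert} thus
cannot be removed by any band profile in these regimes.

Next let $\zeta_{\min}$ be the smallest value of $\zeta$, so that
$m\geq\zeta_{\min}(U+\rho_1+\rho_2)$.  Equation (\ref{T1}),
$t\geq\ell^2/U$ and the Schwarz inequality give
$m/{\cal T}\geq\zeta_{\min}(\ell+2)^2$.  Hence
\begin{equation}\label{neutral}
{\cal M}\leq\gamma_1\gamma_2\left[\frac{2}{\zeta_{\min}(\ell+2)^2}
+\frac{e^{-\ell}}{2}\right].
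\end{equation}
A charge-neutral channel, in which the density is held at the
doping level as in Refs.\ \onlinecite{yu,osipov}, corresponds to
$\zeta=1$.  Its magnetocurrent falls at least as fast as
$\ell^{-2}$, however its doping is graded.  This power is reached
by a uniform channel with $\kappa=1$, $a=\rho_1=\ell$ and
$\rho_2\rightarrow1$, for which Eq.\ (\ref{T3}) gives
${\cal M}>0.73\,\gamma_1\gamma_2/\ell^2$ at large $\ell$.

A slower decay therefore needs two ingredients.  There must be
enough mobile charge to affect the potential, and there must be a
depleted region in which $\zeta$ is small.

\subsection{Limit on the magnetocurrent.}
For a bounded function $h(\sigma)\geq0$ on $0\leq\sigma\leq1$, let
$S$ be the solution of
\begin{equation}\label{S}
\frac{d^2S}{d\sigma^2}=h^2S,\qquad S(0)=0,\quad \dot S(0)=1,
\end{equation}
where the dot denotes $d/d\sigma$.  We define the number
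\begin{equation}\label{K}
K=\sup_h\frac{2\int_0^1\sigma h\,d\sigma}{\dot S(1)} .
\end{equation}
Appendix C shows that $0.662<K<0.668$.  The main result is that
every structure, at every bias and for every $L$, satisfies
\begin{equation}\label{main}
{\cal M}\leq K\gamma_1\gamma_2\,\frac{\Lambda}{L}.
\end{equation}

The derivation compares Eqs.\ (\ref{ell}) and (\ref{m}) weight by
weight.  In Appendix B we show that
\begin{align}
{\cal T}X(y)&\leq\tfrac12K\,\theta(y)\qquad(0\leq y\leq\ell),
\label{key1}\\
2{\cal T}X(0)&\leq\tfrac12K\left[\rho_1+\theta(0)\right].
\label{key2}
\end{align}
These express a tradeoff.  A layer that gives the voltage strong
control of the current must be thick and diffusive, and such a
layer loses spin.  Using $\zeta_2\leq1$ and
$\ell e^{-U}\leq X(0)$, we find
\begin{align}
\frac{\ell m{\cal M}}{2\gamma_1\gamma_2}
&={\cal T}\left(\ell\zeta_2+\ell\zeta_1e^{-U}\right)
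\leq{\cal T}\left[\ell+\zeta_1X(0)\right]\nonumber\\
&=2\zeta_1{\cal T}X(0)+\int_0^\ell nq\,{\cal T}X\,dy
\leq\tfrac12Km ,
\end{align}
which is Eq.\ (\ref{main}).

\subsection{Structures that reach the limit.}
Consider four layers with $\kappa=1$.  Starting from the injector,
they are a thin neutral screening layer, a diffusion layer, a drift
layer with a strong field, and a second thin screening layer.  The
two interior layers contain negligible mobile charge.  The
screening layers have high density and low mobility, so that they
screen without losing spin.  The diffusion layer is built from a
function $h$ as described in Appendix D.  There we show that these
structures approach the value
\begin{equation}\label{design}
{\cal M}=\frac{2\gamma_1\gamma_2}
{\left[\sqrt{S(1)}+\sqrt{(1+2\ell/b)\,\dot S(1)}\,\right]^{2}},
\end{equation}
where $b=2\int_0^1\sigma h\,d\sigma$.  For large $\ell$ this
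becomes $\gamma_1\gamma_2b/[\ell\dot S(1)]$.  Comparison with Eqs.\
(\ref{K}) and (\ref{main}) gives
\begin{equation}\label{sharp}
\lim_{L/\Lambda\rightarrow\infty}\ \frac{L}{\Lambda}\,
\sup\frac{{\cal M}}{\gamma_1\gamma_2}=K ,
\end{equation}
where the supremum is over all structures and biases.

A constant $h=b$ is nearly optimal.  It gives $S(1)=\sinh b/b$ and
$\dot S(1)=\cosh b$, and for $b=1.2$ the ratio $b/\cosh b$ is
within one percent of $K$.  The diffusion layer then has thickness
$b\Lambda$ and a flat band at the operating bias, and a single
plane of acceptors separates it from the drift layer.  This is the
planar-doped barrier known from majority-carrier
diodes.\cite{malik}  Table \ref{tab} compares it with the bounds.
At $L=10\Lambda$ it exceeds the bound for all neutral channels by a
factor of 3, and at $L=100\Lambda$ by a factor of about 30.

\begin{table}
\caption{\label{tab}Values of ${\cal M}/(\gamma_1\gamma_2)$ from
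the closed-form expressions.  The planar-doped column is Eq.\
(\ref{design}) with $h=1$.  The other columns are the upper bounds
(\ref{low}), (\ref{neutral}) with $\zeta_{\min}=1$, and
(\ref{main}).}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$L/\Lambda$ & low bias & neutral & planar doped & any\\
\hline
5 & $6.7\times10^{-3}$ & 0.044 & 0.074 & 0.134\\
10 & $4.5\times10^{-5}$ & 0.014 & 0.044 & 0.067\\
30 & $9.4\times10^{-14}$ & 0.0020 & 0.017 & 0.022\\
100 & $3.7\times10^{-44}$ & 0.00019 & 0.0057 & 0.0067\\
\end{tabular}
\end{ruledtabular}
\end{table}

The operation of the structure is easily described.  A fraction
$1/\cosh b$ of the injected polarization survives the diffusion
layer, and the drift layer delivers it to the detector.  Reversing
one magnetization then changes the voltage across the detector by
$2\gamma_1\gamma_2kT/(e\cosh b)$.  At fixed total voltage the
opposite change appears across the depleted interior, where it
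shifts the field uniformly.  The current through the diffusion
layer responds to the fraction $b/2\ell$ of this voltage, which
gives ${\cal M}\approx\gamma_1\gamma_2b/(\ell\cosh b)$.  At low
bias, electrons rejected by the detector must diffuse back to the
injector to change the current.  Here the field carries the
information back, and the spins need only travel downstream.

The low-mobility layers are needed only for the constant.  Appendix
D gives a three-layer structure with uniform $D$ and $\tau$ for
which
\begin{equation}\label{uniform}
{\cal M}>0.096\,\gamma_1\gamma_2\,\Lambda/L
\end{equation}
at large $L/\Lambda$.  The $1/L$ law is therefore reached by doping
alone.

The Schottky barrier heights do not appear in Eqs.\ (\ref{Vlimit})
and (\ref{main}).  Equation (\ref{design}) can be approached for
any heights if the tunnel velocities and mobilities are chosen to
match.  The injector barrier does limit the size of the current,
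$J=v_1n_1\rho_1/(1+\rho_1)$, and the recommendation of Ref.\
\onlinecite{as} to lower it remains useful for that purpose.

\section{Summary}
We have solved the doping design problem for a planar semiconductor
layer between two ferromagnetic Schottky contacts, to leading order
in the contact polarizations and in the limit of long channels.
The magnetocurrent ratio cannot exceed $K\gamma_1\gamma_2\Lambda/L$
with $K$ close to $2/3$, and suitable barrier structures approach
this value.  The best decay with distance is exponential at low
bias, $L^{-2}$ in a neutral channel, and $L^{-1}$ when depleted and
screening layers are combined.  The voltage signal is limited to
$2\gamma_1\gamma_2kT/e$ for $L\geq\Lambda$.

The conclusion that depletion is harmful was reached by examining
one contact at a time in a given potential.  It does not carry over
to the complete structure, in which a depleted layer lets the
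detector control the injected current electrostatically.

Several questions are left open.  We have not shown that the
fourth-order terms in the polarizations are small uniformly over
all structures.  For uniform mobility we have only located the best
constant between 0.096 and 0.668.  The designs are limiting cases
that use a field-independent mobility, and velocity saturation will
restrict the length over which they apply.  Finally, thick tunnel
insulators and degenerate electrons lie outside the model, and
larger detection efficiencies have been observed in contacts of
that kind.\cite{jansen18}

\appendix
\section{response of the space charge}
This appendix derives Eqs.\ (\ref{dV}) and (\ref{M}).  The method
is an adjoint calculation of the kind used for the impedance field
in device noise theory.\cite{shockley}

The sums of the spin components of Eq.\ (\ref{contact}) are
\begin{align}
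J&=v_1\left\{n_1-n(0)\left[1+\gamma_1P(0)\right]\right\},\nonumber\\
J&=v_2\left\{n(\ell)\left[1+\gamma_2P(\ell)\right]-n_2\right\},
\label{A1}
\end{align}
and the differences give
\begin{align}
\Pi(0)&=\gamma_1-(1-\gamma_1^2)P(0)/\rho_1,\nonumber\\
\Pi(\ell)&=\gamma_2+(1-\gamma_2^2)P(\ell)/\rho_2 .\label{A2}
\end{align}
Spin enters the charge problem only through Eq.\ (\ref{A1}).  Since
$P$ is of first order in the $\gamma_i$, the resulting changes in
$J$, $n$ and $\psi$ are of second order, and it is sufficient to
linearize in them.  With $\lambda=\delta J/J$, $\nu=\delta n/n$ and
$f=\delta\psi'$, Eqs.\ (\ref{charge}) and (\ref{A1}) give
\begin{gather}
f=\nu'+a(\lambda-\nu),\qquad f'=n\nu,\label{A3}\\
\nu(0)=-\rho_1\lambda-\gamma_1P(0),\quad
\nu(\ell)=\rho_2\lambda-\gamma_2P(\ell).\label{A4}
\end{gather}
Using $\zeta'=nq-a\zeta$ and $q'=\zeta-1$, we obtain the identity
\begin{equation}
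(\zeta\nu-qf)'=f-\lambda a\zeta .
\end{equation}
The integral of $f$ is $e\,\delta V/kT$, and $q$ vanishes at both
ends.  Therefore
\begin{equation}\label{A5}
\frac{e\,\delta V}{kT}=m\lambda+\zeta_1\gamma_1P(0)
-\zeta_2\gamma_2P(\ell).
\end{equation}

To first order, $P=\gamma_1P_1+\gamma_2P_2$ and similarly for
$\Pi$.  The pair $P_1,\Pi_1$ satisfies Eq.\ (\ref{spinbc}), so
$P_1(\ell)={\cal T}$.  The second pair satisfies
$\Pi_2(0)=-P_2(0)/\rho_1$ and $\Pi_2(\ell)=1+P_2(\ell)/\rho_2$.  By
Eq.\ (\ref{spin}), $W(0,x)(P_1\Pi_2-P_2\Pi_1)$ is independent of
$x$.  It equals $-P_2(0)$ at $x=0$ and ${\cal T}e^{-U}$ at
$x=\ell$.  The part of Eq.\ (\ref{A5}) that is odd in $\gamma_2$ is
thus $-\gamma_1\gamma_2{\cal T}(\zeta_2+\zeta_1e^{-U})$.  Setting
$\lambda=0$ gives Eq.\ (\ref{dV}), and setting $\delta V=0$ gives
Eq.\ (\ref{M}).

The expansion is well defined.  For given $\lambda$, $f$ obeys
$(f'/n)'-af'/n-f=-a\lambda$ with $f'$ prescribed at the ends, and
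this problem is uniquely solvable by the maximum principle.
Equation (\ref{A5}) then determines $\lambda$ because $m>0$.  The
spin problem is uniquely solvable as well (Appendix B).  The
implicit function theorem gives a solution that is smooth in the
$\gamma_i$.  Reversing both magnetizations leaves $J$ unchanged, so
there are no third-order terms.

The unpolarized state at a given voltage is also unique.  For two
such states, let $\lambda$ and $\nu$ be the differences of $\ln J$
and $\ln n$.  Equations (\ref{A3}) and (\ref{A4}) then hold exactly
if $a$, $n$ and $J$ are replaced by their logarithmic means.
Equation (\ref{A5}) gives $\lambda=0$, and hence $f=\nu=0$.

\section{bounds on the spin transmission}
With the second condition of Eq.\ (\ref{spinbc}), Eq.\ (\ref{spin})
takes the integral form
\begin{align}
P(y)&=\rho_2\Pi(\ell)W(y,\ell)+\int_y^\ell aW(y,x)\Pi\,dx,
\nonumber\\
\Pi(y)&=\Pi(\ell)+\int_y^\ell\frac{\kappa P}{a}\,dx .\label{B1}
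\end{align}
For $\Pi(\ell)>0$, iteration shows that $P$ and $\Pi$ are positive
and that $\Pi$ decreases with $y$.  The first condition of Eq.\
(\ref{spinbc}) therefore fixes the normalization uniquely.  The
first line of Eq.\ (\ref{B1}) gives
\begin{equation}\label{B2}
\theta(y)\Pi(\ell)\leq P(y)\leq\Pi(y).
\end{equation}
In terms of $A(y)=\Pi(y)/\Pi(\ell)$ and $B=P(0)/\Pi(\ell)$,
\begin{equation}\label{B3}
{\cal T}=\frac{\rho_2}{A(0)+B/\rho_1}\leq\frac{\rho_2}{A(y)} .
\end{equation}

The lower bound in Eq.\ (\ref{B2}) gives $B\geq\theta(0)\geq\rho_2$
and $A(0)\geq1+\rho_2t$, which prove Eq.\ (\ref{T1}).  The upper
bound gives $B\leq A(0)\leq\exp\int_0^\ell(\kappa/a)\,dx$, which
proves Eq.\ (\ref{T3}).

For Eq.\ (\ref{T2}) we write $W=W(0,x)$ and use
\begin{equation}
(WP\Pi)'=-W\left(a\Pi^2+\kappa P^2/a\right)\leq-2WP\Pi .
\end{equation}
Equation (\ref{spinbc}) gives $P(0)\Pi(0)\leq\rho_1/4$ and
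$P(\ell)\Pi(\ell)={\cal T}^2/\rho_2$.  Thus
${\cal T}^2e^{-U}\leq\rho_1\rho_2e^{-2\ell}/4$.  Equation
(\ref{T2}) follows from $e^{-U}\leq e^{-U/2}$ and
$2\sqrt{\rho_1\rho_2}\leq\rho_1+\rho_2$.

To derive Eqs.\ (\ref{key1}) and (\ref{key2}), we fix $y$ and
change variables on $y\leq x\leq\ell$ to
\begin{equation}\label{B4}
\sigma=\frac{W(y,x)\theta(x)}{\theta(y)},\qquad
\hat S=\frac{W(y,x)P(x)}{\theta(y)\Pi(\ell)} .
\end{equation}
The variable $\sigma$ decreases from 1 to
$\sigma_\ell=\rho_2W(y,\ell)/\theta(y)$, and
\begin{equation}
h\equiv-\frac{dx}{d\sigma}=\frac{\theta(y)}{aW(y,x)} .
\end{equation}
Equation (\ref{spin}) becomes
\begin{equation}
\frac{d\hat S}{d\sigma}=\frac{\Pi}{\Pi(\ell)},\qquad
\frac{d^2\hat S}{d\sigma^2}=\kappa h^2\hat S .
\end{equation}
At $\sigma_\ell$ we have $\hat S=\sigma_\ell$ and
$d\hat S/d\sigma=1$, so we may extend to $\sigma=0$ by setting
$h=0$ and $\hat S=\sigma$.  Since $\kappa\geq1$, term-by-term
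comparison of the iterated solutions with those of Eq.\ (\ref{S})
gives $A(y)\geq\dot S(1)$.  Let $b=2\int_0^1\sigma h\,d\sigma$.
The definition of $K$, and the bound
$\dot S(1)\geq1+\int_0^1\sigma h^2d\sigma\geq1+b^2/2$, give
\begin{equation}\label{B5}
b\leq KA(y),\qquad b\leq\sqrt{2[A(y)-1]} .
\end{equation}
Also $b=2\int_y^\ell\sigma\,dx$ and $\theta(x)\geq\rho_2$, so that
\begin{equation}\label{B6}
2\rho_2X(y)\leq b\,\theta(y).
\end{equation}
Equations (\ref{B3}), (\ref{B5}) and (\ref{B6}) give Eq.\
(\ref{key1}).

For $y=0$ we write $A=A(0)$ and use $B\geq\theta(0)$ to obtain
\begin{equation}
\left(A+B/\rho_1\right)\left[\rho_1+\theta(0)\right]
\geq\theta(0)\left(\sqrt A+1\right)^2 .
\end{equation}
With Eqs.\ (\ref{B3}), (\ref{B5}) and (\ref{B6}) this gives
\begin{equation}
\frac{2{\cal T}X(0)}{\rho_1+\theta(0)}
\leq\frac{\sqrt{2(A-1)}}{(\sqrt A+1)^2}\leq\sqrt{\frac{2}{27}},
\end{equation}
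where the maximum occurs at $A=4$.  Since $\sqrt{2/27}<0.273<K/2$,
Eq.\ (\ref{key2}) follows.

\section{the constant $K$}
The choice $h=1.2$ gives $K\geq1.2/\cosh1.2>0.662$.  For the upper
bound, two iterations of Eq.\ (\ref{S}) give
\begin{equation}\label{C1}
\dot S(1)\geq1+\int_0^1\sigma h^2d\sigma
+\iint G\,h(\sigma)^2h(\sigma')^2 .
\end{equation}
Double integrals run over $0<\sigma'<\sigma<1$, with
$G=\sigma'(\sigma-\sigma')$ and $\iint G=1/24$.  We write $h=b+g$,
so that $\int_0^1\sigma g\,d\sigma=0$, and set
$r^2=\int_0^1\sigma g^2d\sigma$.  The single integral in Eq.\
(\ref{C1}) is $b^2/2+r^2$.

In the double integral we use $z^2\geq3z-9/4$ with
$z=h(\sigma)h(\sigma')$.  Expanding in $g$,
\begin{equation}
\iint Gz=\frac{b^2}{24}+b\int_0^1\varphi g\,d\sigma
+\iint G\,g(\sigma)g(\sigma'),
\end{equation}
where $\varphi=\sigma^3/6+\sigma(1-\sigma)^2/2$.  Subtracting
$\sigma/6$ from $\varphi$ does not change its integral against $g$,
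and leaves $\sigma(1-\sigma)(1-2\sigma)/3$.  We have
\begin{equation}
\int_0^1\frac{\sigma(1-\sigma)^2(1-2\sigma)^2}{9}\,d\sigma
=\frac1{540},\quad
\iint\frac{G^2}{\sigma\sigma'}=\frac1{48}.
\end{equation}
The Schwarz inequality therefore gives
\begin{equation}
\Big|\int_0^1\varphi g\,d\sigma\Big|\leq\frac{r}{\sqrt{540}},\quad
\Big|\iint G\,g(\sigma)g(\sigma')\Big|\leq\frac{r^2}{\sqrt{96}} .
\end{equation}
Collecting terms and minimizing over $r$, we find
\begin{align}
\dot S(1)&\geq\frac{29}{32}+\frac{5b^2}{8}
+\Big(1-\frac{3}{\sqrt{96}}\Big)r^2-\frac{br}{\sqrt{60}}\nonumber\\
&\geq\frac{29}{32}+0.6189\,b^2 .
\end{align}
Hence $b/\dot S(1)\leq[4\times0.6189\times29/32]^{-1/2}<0.668$ for
every $h$.

\section{solutions for layered structures}
All structures in this appendix have $\kappa=1$.  At fixed $\rho_1$
and $\rho_2$, the quantities ${\cal T}$, $\zeta_i$ and $m$ come
from linear equations whose coefficients are $a$, $1/a$ and $n$.
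They are continuous under bounded pointwise convergence of these
coefficients.  Steps in $a$ and $n$ may therefore be replaced by
thin smooth transitions, whose doping follows from Eq.\
(\ref{charge}).  In the same way, thin end layers can bring $n(0)$
and $n(\ell)$ to the values required by any prescribed barrier
heights.  The velocities $v_i$ are then chosen to give the desired
$\rho_i$.

In a layer of constant $a$ and $n$, let $p>0$ satisfy $p(p+a)=n$
and set $p_+=p+a$.  With $x$ measured from the left face of the
layer,
\begin{align}
\zeta&=1+pC_1e^{px}+p_+C_2e^{-p_+x},\nonumber\\
q&=a/n+C_1e^{px}-C_2e^{-p_+x}.\label{D1}
\end{align}
For a layer of width $w$ next to contact 1, the condition $q=0$
gives
\begin{equation}\label{D2}
C_2=C_1+a/n,\qquad \zeta_1=p_+/p+(p+p_+)C_1 .
\end{equation}
For a layer next to contact 2 it gives
\begin{gather}
C_1=\left(C_2e^{-p_+w}-a/n\right)e^{-pw},\nonumber\\
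\zeta_2=p/p_++(p+p_+)C_2e^{-p_+w}.\label{D3}
\end{gather}
If a single layer fills the structure, both conditions apply.  Then
$C_1e^{pw}$ and $C_2$ are $O(a/n)$, and $\zeta\rightarrow1$
uniformly as $n\rightarrow\infty$, as used in Sec.\ III\,B.

For the four-layer structure we place a layer of width $w$, with
$a=1$, at each contact, and prescribe $a(x)$ in the interior.  We
first scale the interior density to zero.  Since $q'\geq-1$, we
have $0\leq q\leq\ell$, and Eq.\ (\ref{zeta}) gives
$\zeta=\zeta(w)W(w,x)$ in the interior.  The sum rule bounds
$\zeta(w)$, so $\zeta$ is bounded at the inner faces of both end
layers.

We next let $n\rightarrow\infty$ in the end layers.  Boundedness of
$\zeta$ requires $C_1=O(e^{-pw}/p)$ in Eq.\ (\ref{D2}) and
$C_2=O(1/p)$ in Eq.\ (\ref{D3}).  Thus $\zeta_1$ and $\zeta_2$ tend
to 1, and $q$ tends to 0 at both inner faces.  The integral of
$\zeta$ over each end layer then tends to $w$.  Finally we let
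$w\rightarrow0$.  The sum rule gives $\zeta=\ell W(0,x)/X(0)$ in
the interior, and
\begin{equation}\label{D4}
m=\rho_1+\rho_2+\ell\left(1-e^{-U}\right)/X(0).
\end{equation}

It remains to choose $a(x)$.  In Eq.\ (\ref{K}) it is sufficient,
by continuity, to consider positive continuous $h$.  For
$\ell>\int_0^1h\,d\sigma$ we define the diffusion layer by
\begin{equation}
x=\int_\sigma^1h\,d\sigma',\qquad a=\frac{1}{\sigma h(\sigma)},
\qquad\sigma_0\leq\sigma\leq1,
\end{equation}
so that $W(0,x)=\sigma$.  The rest of the interior is a drift layer
with constant $a=a_d$.  As $a_d\rightarrow\infty$, this layer makes
$e^{-U}$ vanish and contributes nothing to $X(0)$ or to the decay
of $\Pi$.  We then let $\rho_2\rightarrow1$ and
$\sigma_0\rightarrow0$.  Equation (\ref{B4}) with $y=0$ gives
$X(0)=b/2$, $A(0)=\dot S(1)$ and $B=S(1)$.  Equations (\ref{M}),
(\ref{B3}) and (\ref{D4}) then give
\begin{equation}
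{\cal M}=\frac{2\gamma_1\gamma_2}
{\left[\dot S(1)+S(1)/\rho_1\right]\left(\rho_1+1+2\ell/b\right)} .
\end{equation}
Maximizing over $\rho_1$ gives Eq.\ (\ref{design}).  For $h=b$ and
uniform interior mobility, $a=1/(b-x)$ and $n\propto b-x$ in the
diffusion layer.  Equation (\ref{charge}) gives $\psi'=0$ there and
$\psi'=a_d$ in the drift layer, and the step in field is supplied
by acceptors.

For uniform mobility the product $an$ must be constant, and we take
$an=240$.  The first layer has width 1, $a=4$ and $n=60$, so that
$p=6$ and $p_+=10$.  The last layer has width $1/4$, $a=1$ and
$n=240$, so that $p=15$ and $p_+=16$.  Between them is a drift
layer with $a_d\rightarrow\infty$.  We choose $\rho_1=15$ and
$\rho_2\rightarrow1$.  Equation (\ref{T3}) gives
${\cal T}\geq(15/16)e^{-1/2}>0.568$.

In the drift layer, Eq.\ (\ref{zeta}) gives
$\int\zeta\,dx\rightarrow0$ and
$\int a\zeta\,dx\rightarrow\zeta(1)$, and $\zeta\rightarrow0$ at
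its right face.  In the last layer we therefore have
$1+pC_1+p_+C_2=0$.  With Eq.\ (\ref{D3}) this implies
$-1<p_+C_2<0$, and
\begin{equation}
\zeta_2\geq\tfrac{15}{16}-\tfrac{31}{16}e^{-4}>0.902 .
\end{equation}
Since $q'=-1$ in the drift layer, $q(1)=\ell+O(1)$.  In the first
layer Eqs.\ (\ref{D1}) and (\ref{D2}) then give
$C_1=\ell/(e^6-e^{-10})+O(1)$, and $\int_0^1a\zeta\,dx=4[1+q(1)]$.
Adding $\zeta(1)$ and $\rho_1\zeta_1$, we obtain
\begin{equation}
m=\ell\left[4+\frac{6e^6+10e^{-10}+240}{e^6-e^{-10}}\right]+O(1),
\end{equation}
which is less than $10.6\,\ell$ at large $\ell$.  Thus
$\ell{\cal M}/(\gamma_1\gamma_2)>2\times0.568\times0.902/10.6>0.096$,
which is Eq.\ (\ref{uniform}).

\begin{thebibliography}{99}
\bibitem{schmidt} G. Schmidt, D. Ferrand, L. W. Molenkamp, A. T.
Filip, and B. J. van Wees, Phys. Rev. B {\bf 62}, R4790 (2000).
\bibitem{rashba} E. I. Rashba, Phys. Rev. B {\bf 62}, R16267 (2000).
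\bibitem{smithsilver} D. L. Smith and R. N. Silver, Phys. Rev. B
{\bf 64}, 045323 (2001).
\bibitem{fert} A. Fert and H. Jaffr\`es, Phys. Rev. B {\bf 64},
184420 (2001).
\bibitem{yu} Z. G. Yu and M. E. Flatt\'e, Phys. Rev. B {\bf 66},
235302 (2002).
\bibitem{brief} J. D. Albrecht and D. L. Smith, Phys. Rev. B
{\bf 66}, 113303 (2002).
\bibitem{as} J. D. Albrecht and D. L. Smith, Phys. Rev. B {\bf 68},
035340 (2003); cond-mat/0302457.
\bibitem{osipov} V. V. Osipov and A. M. Bratkovsky,
cond-mat/0307030.
\bibitem{bratkovsky} A. M. Bratkovsky and V. V. Osipov, Phys. Rev.
Lett. {\bf 92}, 098302 (2004).
\bibitem{min} R. Jansen and B. C. Min, Phys. Rev. Lett. {\bf 99},
246604 (2007).
\bibitem{chantis} A. N. Chantis and D. L. Smith, arXiv:0809.2278.
\bibitem{jansen14} R. Jansen, A. Spiesser, H. Saito, and S. Yuasa,
arXiv:1410.3994.
\bibitem{chui} Y. Yu, J. Li, and S. T. Chui, cond-mat/0212133.
\bibitem{csontos} D. Csontos and S. E. Ulloa, cond-mat/0602284.
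\bibitem{song} Y. Song and H. Dery, Phys. Rev. B {\bf 81}, 045321
(2010).
\bibitem{tahara} T. Tahara {\it et al.}, arXiv:1601.00759.
\bibitem{oltscher} M. Oltscher {\it et al.}, arXiv:1706.05239.
\bibitem{jansen18} R. Jansen, A. Spiesser, H. Saito, Y. Fujita, S.
Yamada, K. Hamaya, and S. Yuasa, arXiv:1810.11253.
\bibitem{dery} H. Dery, {\L}. Cywi\'nski, and L. J. Sham,
cond-mat/0507378.
\bibitem{dp} M. I. D'yakonov and V. I. Perel', Sov. Phys. Solid
State {\bf 13}, 3023 (1972).
\bibitem{crowell} C. R. Crowell and S. M. Sze, Solid-State
Electron. {\bf 9}, 1035 (1966).
\bibitem{malik} R. J. Malik {\it et al.}, Electron. Lett. {\bf 16},
836 (1980).
\bibitem{shockley} W. Shockley, J. A. Copeland, and R. P. James, in
{\it Quantum Theory of Atoms, Molecules, and the Solid State},
edited by P.-O. L\"owdin (Academic, New York, 1966), p. 537.
\end{thebibliography}

\end{document}
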